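\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem*{obs}{Observation}
\numberwithin{equation}{section}

\newenvironment{enumeratei}{\begin{enumerate}[label=\textup{(\roman*)}, noitemsep, topsep=1.5mm]}{\end{enumerate}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{The erase-repetition game over five symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two equal adjacent blocks in a sequence form a \emph{repetition}. In the erase-repetition game two players take turns appending symbols to a sequence, and the second block of every repetition is deleted as soon as it appears. The first player wants the sequence to grow without bound. Grytczuk, Kozik and Micek proved that she succeeds over $8$ symbols. Rosenfeld lowered this to $6$ with the help of a computer and asked about $4$ and $5$. We prove that $5$ symbols suffice. The strategy is explicit, its analysis needs no computer, and it works even if the opponent dictates a list of $5$ admissible symbols before each move. The first player never creates a repetition and the second creates only repetitions of size $1$. For strategies with this property $5$ is optimal. The erase-repetition game over $4$ symbols remains open, but we show that it is equivalent to a game in which nothing is erased.
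\end{abstract}

\maketitle

\section{Introduction}

Two equal adjacent blocks of $h\geq1$ terms each, $x_1\ldots x_hx_1\ldots x_h$, form a \emph{repetition} of size $h$. Sequences in which no repetition occurs are called \emph{nonrepetitive}.

Thue \cite{Thu06} constructed an infinite nonrepetitive sequence over $3$ symbols. His construction prescribes every term, so other tools are needed once an adversary has a say. Pegden \cite{Peg11} introduced the \emph{nonrepetitive game}, in which Ann and Ben append symbols in turn and Ann tries to prevent all repetitions of size greater than $1$. With a variant of the Lov\'asz Local Lemma he showed that she can do so over $37$ symbols. Grytczuk, Kozik and Micek \cite{GKM11,GKM13} reduced this number to $6$ by entropy compression, and Rosenfeld \cite{Ros24} reached the optimal value $4$.

Less is known about the \emph{erase-repetition game}, introduced in \cite{GKM11}. Again the players append symbols in turn, Ann first. When a move creates a repetition, its second block is deleted and the other player moves. (One move cannot create two repetitions, see \cite{Ros24}.) In particular, a player can pass by copying the last symbol. Ann wins if she can make the sequence arbitrarily long. She wins over $8$ symbols by \cite{GKM11}. Rosenfeld \cite{Ros24} proved that she wins over $6$ or more symbols and loses over $3$. His upper bound combines a counting argument with weights found by a computer. His experiments suggested that the same method would work for $5$ symbols, at the cost of terabytes of memory. The cases of $4$ and $5$ symbols are listed as open in his recent solution of the problem of nonrepetitive sequences from lists of size $3$ \cite[Section~8]{Ros26}.

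We prove (Theorem~\ref{thm:five}) that Ann wins the erase-repetition game over $5$ symbols. At each of her turns she excludes at most four symbols, computed in polynomial time from the current sequence, and any other symbol is a good move. So she also wins when Ben may use any symbols he likes and hands her a list of $5$ admissible ones before each of her moves.

Our strategy wins even the \emph{hard game} of \cite{Ros24}. There Ann must append a symbol, Ben either passes or appends a symbol different from the last one, and Ann loses as soon as any repetition appears. Rosenfeld showed that Ann wins it over $6$ symbols and noted that she loses over $4$. Thus the least number of symbols for which she wins the hard game is exactly $5$ (Theorem~\ref{thm:hard}).

For the erase-repetition game the least number is $4$ or $5$, and we do not decide which. One obstacle, pointed out in \cite{Ros24}, is that over $4$ symbols Ann would have to tolerate nontrivial erasures, so the sequence would sometimes shrink. We remove this obstacle (Theorem~\ref{thm:marked}) by showing that the erase-repetition game always has the same winner as a certain \emph{marked game}, in which the sequence only grows.

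To control long repetitions, Ann assigns exponential weights to the partially completed ones and keeps their sum bounded. Arguments of this kind go back to Erd\H{o}s and Selfridge \cite{ES73}. They were applied to forbidden blocks by Miller \cite{Mil12}, and to repetitions by Rosenfeld and Shen \cite{RS25}; see also \cite{Ros26}. Our gain comes from the choice of weights. A repetition weighs nothing until two terms of its second block are in place, and from then on it receives a small increment in every round. The repetitions which receive increments simultaneously have well separated sizes. This takes care of all sizes from $8$ on, and the remaining ones can be treated by hand.

\section{Preliminaries}

Let $s_1,\ldots,s_t$ be a sequence. To avoid special cases at its beginning, we precede it with dummy symbols $\ldots,s_{-1},s_0$, which are pairwise distinct and are never played. For a size $h\geq1$, let $m_h(t)$ be the largest $m\geq0$ such that
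\[
s_i=s_{i-h}\qquad\text{for all } t-m<i\leq t.
\]
(Both devices appear in \cite{Ros26}.) Then $m_h(t)=0$ for $h\geq t$, and a repetition of size $h$ ends at position $t$ if and only if $m_h(t)\geq h$. We say that at time $t$ the size $h$ \emph{predicts} the symbol $s_{t+1-h}$. If $s_{t+1}$ is the predicted symbol, then $m_h(t+1)=m_h(t)+1$. Otherwise $m_h(t+1)=0$.

The following observation restates the standard fact that two occurrences of a block in a nonrepetitive sequence can neither overlap nor touch.

\begin{obs}
If $s_1,\ldots,s_t$ is nonrepetitive and $h<k$, then
\[
\min\set{m_h(t),m_k(t)}<k-h.
\]
\end{obs}
\begin{proof}
Let $m$ be the minimum. For $t-m<i\leq t$ we have $s_{i-h}=s_i=s_{i-k}$. Hence $m\leq m_{k-h}(t-h)<k-h$.
\end{proof}

Suppose that Ann is to extend a nonrepetitive sequence $s_1,\ldots,s_t$. A size $h$ is \emph{urgent} if $m_h(t)\geq h-2$. Her move is \emph{safe} if her symbol is not predicted by any urgent size. After a safe move we have $m_1(t+1)=0$ and $m_h(t+1)\leq h-2$ for all $h\geq2$. So a safe move creates no repetition, and Ben's reply to it cannot create a repetition of size greater than $1$.

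\section{The erase-repetition game}

\begin{theorem}\label{thm:five}
Ann wins the erase-repetition game over every set of at least $5$ symbols. More precisely, at each of her turns she can exclude at most four symbols in such a way that, as long as she plays symbols which are not excluded, she creates no repetition and Ben creates only repetitions of size $1$.
\end{theorem}

\begin{proof}
Let $s_1,\ldots,s_t$ be the current sequence, with Ann to move. Her strategy has one ingredient for small sizes and one for large sizes.

The \emph{guard} $g(t)$ is given by the first line that applies:
\[
g(t)=
\begin{cases}
3&\text{if } m_3(t)\geq1,\\
4&\text{if } m_4(t)\geq2,\\
5&\text{if } m_5(t)\geq2,\text{ or if } m_5(t)=1\text{ and } s_{t-1}=s_{t-3},\\
6&\text{if } m_6(t)\geq2,\\
7&\text{otherwise.}
\end{cases}
\]

Put $\lambda=3/2$. The \emph{weight} of a size $h\geq8$ is
\[
w_h(t)=\frac{\lambda^{\floor{m_h(t)/2}}-1}{\lambda^{\floor{h/2}-1}-1}.
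\]
It is $0$ if $m_h(t)\leq1$, and it is at least $1$ if $h$ is urgent. The weight of a symbol is the sum of the weights of all sizes $h\geq8$ which predict it. Each size predicts exactly one symbol, so the weights of all symbols add up to $W(t)=\sum_{h\geq8}w_h(t)$.

Ann excludes
\begin{enumeratei}
\item the symbols $s_t$ and $s_{t-1}$,\label{rule:last}
\item the symbol $s_{t+1-g(t)}$ predicted by the guard,\label{rule:guard}
\item every symbol of weight at least $1$.\label{rule:heavy}
\end{enumeratei}

We prove by induction that these rules exclude at most four symbols and that every other symbol gives a safe move. This implies the theorem, since the sequence then gains at least one term in every round.

So assume that all earlier moves of Ann obeyed the rules and were safe. Then only Ben's repetitions of size $1$ have been erased, and the sequences which Ann faced earlier are prefixes of the nonrepetitive sequence $s_1,\ldots,s_t$. Their lengths, together with $t$, are called \emph{turns}. The first turn is $0$, and consecutive turns differ by $1$ or $2$.

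\begin{claim}
We have $W(t)<2$. In particular, rule \ref{rule:heavy} excludes at most one symbol.
\end{claim}
\begin{proof}
Clearly $W(0)=0$. Let $t>0$ and let $t'$ be the preceding turn. Only the sizes in
\[
H=\set{h\geq8: m_h(t)\geq2}
\]
contribute to $W(t)$. Since $t-t'\leq2$, every $h\in H$ predicted Ann's symbol $s_{t'+1}$ at time $t'$. This symbol was not excluded by \ref{rule:heavy}, so $\sum_{h\in H}w_h(t')<1$. Moreover $m_h(t)\leq m_h(t')+2$, which gives
\[
w_h(t)\leq\lambda w_h(t')+c_h,\qquad\text{where}\quad c_h=\frac{\lambda-1}{\lambda^{\floor{h/2}-1}-1}.
\]
By the Observation, any two elements of $H$ differ by at least $3$. The numbers $c_h$ are nonincreasing in $h$ and satisfy $c_{h+6}\leq\lambda^{-3}c_h$. Therefore
\[
\sum_{h\in H}c_h\leq\sum_{j\geq0}c_{8+3j}\leq\frac{c_8+c_{11}}{1-\lambda^{-3}}
=\frac{27}{19}\left(\frac4{19}+\frac8{65}\right)=\frac{11124}{23465}<\frac12 .
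\]
Altogether $W(t)<\lambda+\frac12=2$.
\end{proof}

Thus at most four symbols are excluded. Rule \ref{rule:heavy} covers the predictions of all urgent sizes $h\geq8$, so it remains to deal with the small ones.

\begin{claim}
If a size $h\leq7$ is urgent at time $t$, then the symbol it predicts is excluded by \ref{rule:last} or \ref{rule:guard}.
\end{claim}
\begin{proof}
We use two simple facts. First, let $\tau<t$ be a turn with $m_h(t)\geq t-\tau$. Then at time $\tau$ Ann played the symbol predicted by $h$, and so
\begin{equation}\label{eq:back}
g(\tau)\neq h\qquad\text{and}\qquad m_h(\tau)=m_h(t)-(t-\tau).
\end{equation}
Second, let $t'$ denote the turn preceding $t$, if there is one. If $g(t')=g(t)=3$, then
\begin{equation}\label{eq:33}
t'=t-2\quad\text{and}\quad s_{t-5}\ldots s_t=abcadc\quad\text{with $a,b,c,d$ distinct.}
\end{equation}
Indeed, $g(t')=3$ means that $s_{t'-3}\ldots s_{t'}=abca$, where $a,b,c$ are distinct because neighbouring terms differ. All three were excluded at time $t'$, so Ann played a fourth symbol $d$. Then $m_3(t'+1)=0$, and $g(t)=3$ forces $t=t'+2$ and $s_t=c$.

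\smallskip
\emph{Sizes $h\leq4$.} The predictions of $1$ and $2$ are excluded by \ref{rule:last}. If $3$ is urgent, then $g(t)=3$. If $4$ is urgent, then $m_3(t)=0$ by the Observation, and $g(t)=4$.

\smallskip
\emph{Size $5$.} Suppose that $m_5(t)\geq3$ and $g(t)\neq5$. By \eqref{eq:back} we have $m_5(t')\geq1$, so the Observation gives $m_4(t')=m_4(t)=0$. Hence $g(t)=3$, and
\[
s_{t-5}=s_t=s_{t-3}.
\]
Now either $m_5(t')\geq2$, or $m_5(t')=1$ and $t'=t-2$, in which case $s_{t'-1}=s_{t'-3}$. In both cases $g(t')\leq5$. Since $g(t')\neq5$ by \eqref{eq:back} and $m_4(t')=0$, we get $g(t')=3$. But then \eqref{eq:33} gives $s_{t-5}\neq s_t$, a contradiction.

\smallskip
\emph{Size $6$.} Suppose that $m_6(t)\geq4$, so that $m_6(t')\geq2$. By the Observation, $m_5=0$ and $m_4\leq1$ at both $t'$ and $t$. Thus both guards belong to $\set{3,6}$, and $g(t')=3$ by \eqref{eq:back}. If $g(t)=6$, we are done. If $g(t)=3$, then \eqref{eq:33} shows that the sizes $3$ and $6$ predict the same symbol $a$, and we are done as well.

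\smallskip
\emph{Size $7$.} Suppose that $m_7(t)\geq5$ and $g(t)\neq7$. Let $t''<t'<t$ be the last three turns; they exist because $t\geq12$. By \eqref{eq:back} we have $m_7(t'')\geq1$ and $m_7(t')\geq3$, and none of the three guards is $7$. By the Observation none of them is $6$. So they all belong to $\set{3,4,5}$. Moreover, for $\tau\in\set{t'',t',t}$,
\begin{equation}\label{eq:5}
g(\tau)=5\quad\text{implies}\quad s_\tau=s_{\tau-5}\ \text{ and }\ s_{\tau-1}=s_{\tau-3}.
\end{equation}
To see this it is enough to check that $m_5(\tau)\leq1$. For $t'$ and $t$ this follows from the Observation. If $m_5(t'')\geq2$, then $s_{t''-1}=s_{t''-6}=s_{t''+1}$, contrary to \ref{rule:last}.

Let $\tau\in\set{t'',t'}$ and let $\sigma$ be the turn following $\tau$. We show that $g(\sigma)=3$. The symbol $s_{\tau-3}$ was excluded at time $\tau$: it equals $s_\tau$ if $g(\tau)=3$, it is predicted by the guard if $g(\tau)=4$, and it equals $s_{\tau-1}$ if $g(\tau)=5$. Hence $m_4(\tau+1)=0$, and so $g(\sigma)\neq4$. Suppose that $g(\sigma)=5$. If $\sigma=\tau+2$, then \eqref{eq:5} gives $s_{\tau+1}=s_{\tau-1}$, contrary to \ref{rule:last}. If $\sigma=\tau+1$, then \eqref{eq:5} gives
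\[
s_{\tau+1}=s_{\tau-4}\qquad\text{and}\qquad s_\tau=s_{\tau-2}.
\]
For $g(\tau)=5$ the first equality contradicts \ref{rule:guard}. For $g(\tau)=4$ it contradicts \ref{rule:last}, as then $s_{\tau-4}=s_\tau$. For $g(\tau)=3$ the second equality yields $s_{\tau-3}=s_{\tau-2}$, which is a repetition. So indeed $g(\sigma)=3$.

We have shown that $g(t')=g(t)=3$. From \eqref{eq:33} and $m_7(t)\geq5$ we get $t'=t-2$ and
\[
s_{t-11}\ldots s_t=bcadc\;e\;abcadc,
\]
where $a,b,c,d$ are distinct and $e\neq c$. The turn $t''$ is $t-4$ or $t-3$. The display shows that $(m_3,m_4,m_5)$ equals $(0,0,0)$ at time $t-4$ and $(0,1,0)$ at time $t-3$. In both cases $g(t'')\notin\set{3,4,5}$, a contradiction.
\end{proof}

By the two claims, Ann has a symbol which is not excluded, and every such symbol gives a safe move. This completes the induction.
\end{proof}

\section{The hard game}

\begin{theorem}\label{thm:hard}
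Ann wins the hard game if and only if there are at least $5$ symbols.
\end{theorem}

\begin{proof}
Over at least $5$ symbols Ann follows Theorem~\ref{thm:five}, treating a pass of Ben as a repetition of size $1$.

That Ben wins over $4$ symbols is stated without proof in \cite{Ros24}, and we supply an argument. The case of one symbol is trivial, so suppose that there are two, three or four. Let $a_1,a_2,\ldots$ be Ann's symbols. Ben completes a repetition of size greater than $1$ whenever he can. Otherwise he answers $a_1$ with some $a_0\neq a_1$, and $a_i$ with $a_{i-1}$ for $i\geq2$. To survive the second round Ann needs $a_2\notin\set{a_0,a_1}$. After round $i\geq2$ the sequence ends with $a_{i-1}a_{i-2}a_ia_{i-1}$. If $a_{i+1}$ is $a_{i-1}$, $a_i$ or $a_{i-2}$, then a repetition of size $1$, $2$ or $3$, respectively, appears in the next round. So as long as Ann survives, any four consecutive terms of $a_0,a_1,\ldots$ are distinct. This requires four symbols and forces $a_{i+4}=a_i$. But then the first eight rounds produce a repetition of size $8$.
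\end{proof}

\section{The marked game}

In the \emph{marked game} every term is marked with the name of the player who wrote it. Ann moves first and must append a symbol at each of her turns, while Ben may append a symbol or pass. Moves which create a repetition are illegal. Ann loses if she has no legal move. She also loses if, after her move, one more symbol would complete a repetition of size greater than $1$ whose second block begins with a term written by her. She wins if she never loses.

\begin{theorem}\label{thm:marked}
Over every finite set of symbols, Ann wins the erase-repetition game if and only if she wins the marked game.
\end{theorem}

\begin{proof}
Suppose that Ann wins the marked game. While playing the erase-repetition game, she maintains a record of a marked game which follows her winning strategy and produces the current sequence. She takes her moves from that strategy. A move of Ben which creates no repetition is copied to the record, and a repetition of size $1$ is recorded as a pass. If Ben creates a larger repetition, then the erased block begins with one of his own terms. Ann rewinds the record to the moment when he wrote that term and replaces that move by a pass. The record again produces the current sequence, with Ann to move.

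Consider the string of marks after each move of Ann. Each such string either properly extends the previous one, or first differs from it at a position where Ben's mark has been replaced by Ann's. Hence these strings strictly increase in the lexicographic order in which Ben's mark precedes Ann's. In particular they are pairwise distinct, so their lengths tend to infinity.

For the converse we develop a remark from \cite{Ros24}, that Ann gains nothing by letting Ben return to an earlier position. Suppose that she wins the erase-repetition game, and fix $n$. For a sequence $u$ with Ann to move, let $r(u)$ be the least number of rounds within which she can force the length to reach $n$. By K\"onig's lemma, $r$ is finite for the empty sequence. Whenever $0<r(u)<\infty$, she has an \emph{optimal} move: either it reaches length $n$, or every reply of Ben leads to a sequence with a smaller value of $r$.

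Let Ann make optimal moves in the marked game. We show by induction that she does not lose while the length is less than $n$. Let $u_1,\ldots,u_k$ be the sequences she has faced so far, and let $v_1,\ldots,v_{k-1}$ be those produced by her moves. Then $r(u_1)>\dots>r(u_k)$. Assume that her optimal move from $u_k$ does not reach length $n$. Then in the erase-repetition game no reply to it leads to any of $u_1,\ldots,u_k$.

If her move created a repetition, the erasure would leave a nonempty prefix of $u_k$, which is some $u_i$ or some $v_i$. In the first case Ben could reach $u_i$ by passing, and in the second he could reach $u_{i+1}$ as he did before. So her move is legal in the marked game. If Ben could then complete a repetition whose second block begins with her $i$th term, the erasure would leave $u_i$, which is again impossible. So her move does not lose.

Thus Ann can survive in the marked game for any prescribed number of rounds. As there are finitely many symbols, at each turn one of her moves preserves this property against every reply. Always choosing such a move, she never loses.
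\end{proof}

\end{document}
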